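\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\Pf}{\mathbb P^4}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
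\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Contr}{Contr}

\begin{document}

\title[A short proof of the MSP algorithm]{A short proof of the MSP algorithm
for GW and FJRW invariants of the quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chang, Li, Li and Liu that localization on the
moduli of Mixed-Spin-P fields computes the GW and FJRW invariants of the quintic
recursively. A forgetful lemma and a dimension count replace the vanishing theorem for
irregular graphs and the Grothendieck--Riemann--Roch calculation. The count leaves one
family of irregular graphs with nonzero virtual cycles, which we evaluate.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CLLL1}, Chang, Li, Li and Liu defined Mixed-Spin-P (MSP) fields
\[
\xi=(C,L,N,\varphi,\rho,\nu_1,\nu_2).
\]
These interpolate between stable maps to the quintic $Q=(\fw=0)\subset\Pf$, where
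$\fw=x_1^5+\dots+x_5^5$, and $5$-spin curves. The stable unmarked fields of genus $g$ and
bidegree $\bd=(d_0,d_\infty)$ form a stack $\cW=\cW_{g,\bd}$ with an action of $T=\Gm$.
It carries a properly supported equivariant virtual cycle of dimension
$\delta=d_0+d_\infty+1-g$. When $\delta>0$ the integral of $1$ over this cycle is zero, and
localization turns this into the relation
\begin{equation}\label{rel}
\sum_F\res_{t=0}\Bigl(t^{\delta-1}\int_{[F]\virt}\frac1{e_T(N\virt_F)}\Bigr)=0 .
\end{equation}
Here $F$ runs over the components of the fixed locus and $t$ is the equivariant parameter.

Write $N_{g,d}$, for $d>0$, for the GW invariants of $Q$. Write $\Theta_{g,k}$, for
$2g-2+k>0$, for the FJRW invariant of $([\CC^5/\mu_5],\fw)$ with $k$ insertions of type
$\frac25$ (see \S\ref{clusters}). It is zero unless $k\equiv 2g-2\pmod 5$. We call a
polynomial \emph{computable} if its coefficients are rational numbers produced by an
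algorithm that uses only arithmetic and Hodge integrals on $\Mbar_{g,n}$. Hodge integrals are
themselves given by an algorithm \cite{Fa}.

We reprove the two main theorems of \cite{CLLL2}, in the following form.

\begin{theo}\label{main1}
For $d\ge g\ge1$, the relation \eqref{rel} with $\bd=(d,0)$ reads
\[
(-1)^{d+1-g}N_{g,d}+P=0,
\]
where $P$ is a computable polynomial in
\begin{enumerate}
\item the $N_{g',d'}$ with $g'\le g$ and $d'<d$;
\item the $\Theta_{g,k}$ with $k\le 2g-2$, and the $\Theta_{g',k}$ with $g'<g$ and $k\le 2g-4$.
\end{enumerate}
\end{theo}

\begin{theo}\label{main2}
For $g\ge1$ and $k=2g-2+5d\ge 7g-2$, the relation \eqref{rel} with $\bd=(0,d)$ reads
\[
(-1)^{d+1-g}\,\Theta_{g,k}/k!+P=0,
\]
where $P$ is a computable polynomial in the $\Theta_{g,k'}$ with $k'<k$ and the
$\Theta_{g',k'}$ with $g'<g$ and $k'\le k-2$.
\end{theo}

Induction on $d$ and on $k$ gives the following.

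\begin{coro}
Fix $g\ge1$. Given all invariants of lower genus and the $\Theta_{g,k}$ with $k\le 2g-2$,
the relations \eqref{rel} compute every $N_{g,d}$ from those with $d<g$, and every
$\Theta_{g,k}$ from those with $k<7g-2$.
\end{coro}

The proof in \cite{CLLL2} has three long parts. The fixed loci are taken apart by decoupling
and trimming, with a comparison of obstruction theories at each step. The irregular graphs
are discarded by a vanishing theorem, which is the subject of the separate paper \cite{CL2}.
The twisted FJRW integrals are reduced to the $\Theta_{g,k}$ by Chiodo's
Grothendieck--Riemann--Roch formula \cite{Chi}. We replace these parts as follows.
\begin{enumerate}
\item With $\nu_1$ and $\nu_2$ used as frames, the fields on an edge are monomials. An edge from
level $0$ to level $\infty$, broken or not, reduces to one linear map between two fibres of $L$.
This describes each fixed locus in one step (Proposition \ref{product}).
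\item After the identity insertions are forgotten, a dimension count at each vertex lists
all the nonzero virtual cycles (Proposition \ref{list}).
\item Adding an identity insertion multiplies the twisting class by a linear factor
(formula \eqref{linear}). So no Riemann--Roch formula in families is needed.
\end{enumerate}
The list in (2) contains closed cycles of edges between levels $0$ and $\infty$, which we
call necklaces. Their virtual degree is $-204$, and they can be attached to the rest of a
graph. These terms are absent from the graph sum of \cite{CLLL2}; see Remark \ref{correction}.
As they are computable, the two theorems are unaffected.

We take from the literature the construction of the virtual cycle of $\cW$, which is needed to
state \eqref{rel}; general properties of cosection localization \cite{KL,CKL}; the $p$-field
theorem \eqref{pfield}; and standard facts on stable maps and spin curves. No result of
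\cite{CLLL2} or \cite{CL2} is assumed.

Several ideas do come from those two papers. The graphs, the grouping of broken with unbroken
edges, and the use of $\deg N$ to bound the FJRW insertions are from \cite{CLLL2}, and
\S\ref{moving} rederives the factors found there by the method of \cite{GP}. The plan of proving
vanishing by a dimension count, with a separate step for strings, is due to Chang and Li \cite{CL2}.
Forgetting identity insertions is standard in spin theory \cite{JKV,CLL}, and
\eqref{linear} is akin to the identities for Chiodo classes in \cite{GLN}. For cosections in
derived geometry we refer to Kiem and Park \cite{KP}.

The vanishing argument of \cite{CL2} has since been adapted to other MSP moduli
\cite{CGLL,CLeeL}. MSP theory also underlies recent preprints on the conifold gap
\cite{CGYZ} and on the LG/CY correspondence \cite{CCF}; the latter quotes its localization
formula from \cite{CLLL2,CL2}. Algorithms for $N_{g,d}$ that do not use \eqref{rel} are given
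in \cite{MP,FL}.

We describe the fixed loci in \S2, their virtual cycles in \S3 and their normal bundles in \S4.
The theorems are proved in \S5. We work over $\CC$, with rational Chow groups.

\section{Moduli of $T$-fixed MSP fields}

\subsection{MSP fields}
Let $\bt$ be the weight one representation of $T$.

\begin{defi}[\cite{CLLL1}]
An MSP field of type $(g,\bd)$ consists of a connected unmarked twisted curve $C$ of genus $g$,
line bundles $L$ and $N$ with $L\oplus N$ representable, $\deg L\otimes N=d_0$ and
$\deg N=d_\infty$, and a section $(\varphi,\rho,\nu_1,\nu_2)$ of
\[
\cV=L^{\oplus5}\oplus(L^{-5}\otimes\omega_C)\oplus(L\otimes N\otimes\bt)\oplus N
\]
such that none of $(\varphi,\nu_1)$, $(\rho,\nu_2)$, $(\nu_1,\nu_2)$ has a zero. It is stable if
its automorphism group is finite. The factor $\bt$ records that $T$ scales $\nu_1$.
\end{defi}

By \cite[Theorem 1.1 and \S2.3]{CLLL1}, $\cW$ is a separated DM stack. It has the obstruction
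theory $R\pi_*\cV$ relative to the smooth Artin stack $\cD$ of triples $(C,L,N)$, and the
invariant cosection
\begin{equation}\label{cosection}
(\dot\varphi,\dot\rho,\dot\nu_1,\dot\nu_2)\longmapsto
\tr\Bigl(5\rho\sum\varphi_i^4\dot\varphi_i+\dot\rho\,\fw(\varphi)\Bigr),
\qquad \tr:R\pi_*\omega\to\cO[-1],
\end{equation}
whose degeneracy locus is proper. Throughout, $[\,\cdot\,]\virt$ is the cosection localized
virtual cycle.

We regard $\cW$ as an open substack of the total space of the complex $R\pi_*\cV$ over $\cD$,
hence as a quasi-smooth derived stack. All zero loci and fibre products are taken in the derived
sense, so that an identification of moduli problems also identifies obstruction theories. The
cosection \eqref{cosection} is the differential of the map
$\tr(\rho\,\fw(\varphi)):\cW\to\Ao[-1]$, which we call the \emph{potential}.

A field is $T$-fixed when a finite cover of $T$ acts on $(C,L,N)$ leaving the section of $\cV$
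invariant. By stability this action is unique; we allow rational weights. Thus $\cW^T$ is open in
the total space of $(R\pi_*\cV)^T$ over the smooth stack of $T$-equivariant triples $(C,L,N)$. Its
tangent complex is the fixed part of that of $\cW$, as the localization formula requires.

\subsection{Graphs of fixed fields}
Let $\xi$ be fixed. A point of $C^T$ has \emph{level} $0$ if $\nu_1$ vanishes there, level
$\infty$ if $\nu_2$ does, and level $1$ otherwise. Where an invariant section is nonzero, its
line bundle has weight zero and trivial monodromy. So the weights of $(L,N)$ at levels
$0$, $1$, $\infty$ are
\[
(0,0),\qquad(-1,0),\qquad(o/5,\,-1-o/5),
\]
where $o$ is the weight of $\omega_C$. We have $o=0$ at nodes and on pointwise fixed components,
so the level is locally constant on $C^T$. By representability, every stacky point is a node of
level $\infty$ with group $\mu_5$.

Let $A$ be the normalization of a component of $C$ on which $T$ acts nontrivially. It is rational and has
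two fixed points, its \emph{ends}. An end is \emph{free} if it is not a node of $C$. A nonzero
invariant section of a line bundle on $A$ is a monomial, unique up to a scalar, and has no zero
away from the ends.

\begin{lemm}\label{normal}
Neither $\nu_1$ nor $\nu_2$ vanishes identically on $A$, and the two ends have different levels.
Use $\nu_1/\nu_2$ as a rational frame of $L$. Then there are a number $a>0$, constants
$c\in\CC^5\setminus0$ and $b\in\CC^*$, and coordinates on the coarse curve, such that $\xi|_A$ is
one of the following:
\[
\begin{array}{c|c|c|c|c|c}
\text{levels}&\varphi&\rho&a&\deg L\otimes N&\deg N\\ \hline
0,1&c\,x^a&0&a\in\ZZ&a&0\\
1,\infty&0&b\,y^{5a}\,dy/y&5a\in\ZZ&0&a\text{ or }a+\frac15\\
0,\infty&c\,x^a&b\,y^{5a}\,dy/y&a\in\ZZ&a&a
\end{array}
\]
Level $0$ is at $x=\infty$ and level $\infty$ is at $y=\infty$. In the second row
$\deg N=a+\frac15$ exactly when the end $y=\infty$ is free. In the third row $xy=s$ is a nonzero
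constant and both ends are non-stacky nodes.
\end{lemm}

\begin{proof}
Suppose $\nu_1|_A=0$ or $\nu_2|_A=0$; in the second case raise the weight of $N|_A$ by one. Then
$T$ acts on $\xi|_A$ by automorphisms, with weight zero on the fibres at the nodes. These extend
by the identity to the rest of $C$, contradicting stability.

If both ends have level $0$, then $\varphi$ and $\nu_2$ trivialize $L$ and $N$, so $\nu_1$ has no
zero, which is absurd. If both have level $1$, then $\nu_1$ and $\nu_2$ trivialize $L$ and $N$,
$\varphi$ is constant, and $\rho$ is a multiple of $dx/x$; the rotations of $A$ contradict
stability. If both have level $\infty$, then $\rho$ and $\nu_1$ have no zero, so
$\deg N=-\frac15\deg\omega_C|_A$ is one fifth of the number of free ends. This is too small,
since $\nu_2$ vanishes at both ends, to order at least $1$ at a free one.

For levels $0,1$ the bundle $N$ is trivial and $a=\deg L>0$, so $\rho=0$. For levels $1,\infty$
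the bundle $L\otimes N$ is trivial and $\deg L<0$, so $\varphi=0$. For levels $0,\infty$ both
fields are nonzero, so $0\le5\deg L\le\deg\omega_C|_A\le0$. Then both ends are nodes and
$\varphi$ has no zero, so neither end is stacky. In each case the exponents are forced by
$\varphi\ne0$ at level $0$ and $\rho\ne0$ at level $\infty$.
\end{proof}

The frame $\nu_1/\nu_2$ has weight $-1$, so $x$ and $y$ have weights $1/a$ and $-1/a$. The tangent
weight of the coarse curve is therefore $1/a$ at the end of lower level and $-1/a$ at the other.
The weight of a node is the sum of its two tangent weights. A node on $A$ thus has weight zero only
when it joins, at level $1$, curves of the first two rows with the same $a$. Their union is the
case $s=0$ of the curve $xy=s$ in the third row. We call this curve a \emph{bridge} for every $s$,
and say it is \emph{broken} if $s=0$. The upper end of a bridge is a non-stacky node, because
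$a\in\ZZ$. The lower end of a broken bridge may be free.

We attach a graph $\Gamma$ to $\xi$. Its vertices are the connected components $C_v$ of $C^T$,
except the middle nodes of broken bridges. They form sets $V_0$, $V_1$, $V_\infty$ according to
level. A vertex has a genus $g_v$, a valence $n_v$ and, at level $0$, a degree $d_v=\deg L|_{C_v}$;
put $d_v=0$ at the other levels. It is \emph{stable} if $C_v$ is a curve, which happens when
$d_v>0$ or $2g_v-2+n_v>0$. Otherwise it is a node or a free end. The edges $C_e$ are the bridges
and the remaining curves of the first two rows, called $01$-edges and $1\infty$-edges. Each is
labelled by its number $a_e$. For $v\in V_\infty$ put
\[
\beta_v=\sum_{e\ni v}(5a_e-1).
\]

\begin{lemm}\label{graphs}
The graph $\Gamma$ is connected and satisfies the following.
\begin{enumerate}
\item $g=h^1(\Gamma)+\sum g_v$, and $d_0=\sum_{v\in V_0}\bigl(d_v+\sum_{e\ni v}a_e\bigr)$.
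\item Each $v\in V_\infty$ has $\beta_v\equiv2g_v-2\pmod5$, and
\begin{equation}\label{degree}
5d_\infty=\sum_{v\in V_\infty}(\beta_v+2-2g_v).
\end{equation}
\item No unstable vertex of level $1$ is the free end of an edge with $a_e=\frac15$, or joins a
$01$-edge to a $1\infty$-edge with the same label.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from Lemma \ref{normal}. On a stable vertex of level $\infty$ we have
$N^{-5}\cong\omega_C|_{C_v}$. So the degree of $N$ on the union of $C_v$ and its edges is
$\sum_{e\ni v}a_e-\frac15(2g_v-2+n_v)=\frac15(\beta_v+2-2g_v)$. Lemma \ref{normal} gives the same
formula when $v$ is unstable. This degree is an integer, as the subcurve meets the rest of $C$ in
non-stacky points, and $N$ is trivial on all other components. This proves (2). In the first case of (3) we would have $\rho=b\,dy$,
and the translations of $y$ would contradict stability. The second case is a broken bridge.
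\end{proof}

Conversely, a field glued from stable vertices and the curves of Lemma \ref{normal} along such a
graph is stable. Indeed, by (3) each end of each moving component is a node or an isolated zero of
a field, and only finitely many rotations preserve $cx^a$ or $by^{5a}dy/y$.

Nodes of nonzero weight persist in families of fixed fields, and smoothing the other nodes does not
change $\Gamma$. Hence $\cW^T=\coprod_\Gamma[\cW_\Gamma/\Aut\Gamma]$, where $\cW_\Gamma$ is the
stack of fixed fields whose graph is identified with $\Gamma$.

\subsection{Decomposition into clusters}\label{clusters}

\begin{defi}
A \emph{cluster} $K$ is a connected graph with legs. Its vertices are stable, of level $0$ or
$\infty$, and decorated as above; its edges, called bridges, join different levels. Each leg has a
\emph{type} $m$, with $m=1$ at level $0$ and $1\le m\le5$ at level $\infty$. At a vertex of level
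$\infty$ we require $\sum(m-1)\equiv2g_v-2\pmod5$, where the sum is over all flags and the end of
a bridge counts as $m=0$.
\end{defi}

Let $M_K$ be the quasi-smooth stack of the following data. Each curve is marked by the flags at
its vertex, and a bridge $e$ gives markings $p_e$ at level $0$ and $q_e$ at level $\infty$.
\begin{itemize}
\item At level $0$: a stable map $(C_v,L,\varphi)$ to $\Pf$ of genus $g_v$ and degree $d_v$, and a
section $\rho$ of $L^{-5}\otimes\omega_{C_v}(\sum p_e)$.
\item At level $\infty$: a stable spin curve $(C_v,L,\rho:L^5\cong\omega^{\log}_{C_v})$ of genus
$g_v$, with monodromy $e^{2\pi im/5}$ at each flag, and a section $\varphi$ of $L^{\oplus5}$
vanishing at the legs of type $5$.
\item For each bridge: a linear map $u_e:L|_{p_e}\to L|_{q_e}$, subject to
\begin{equation}\label{match}
\varphi(q_e)=u_e\,\varphi(p_e),\qquad\res_{p_e}\rho=-u_e^5\res_{q_e}\rho .
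\end{equation}
\end{itemize}
By \eqref{match} the form $\rho\,\fw(\varphi)$ has opposite residues at $p_e$ and $q_e$. It is
therefore a section of the dualizing sheaf of the curve obtained by gluing each $p_e$ to $q_e$. Its
trace is the potential of $M_K$. If $K$ is a single vertex of level $\infty$ and genus $g$ with
$k$ legs, all of type $2$, then $\Theta_{g,k}=\deg[M_K]\virt$ by definition \cite{CLL,CLLL2}.

The clusters of a graph $\Gamma$ are formed as follows. Delete the vertices of level $1$. Regard
each $01$-edge as a leg of type $1$, and each $1\infty$-edge as a leg of type
$m\equiv5a_e\pmod5$. Add legs of type $1$ to each unstable vertex until it is trivalent. Then take
connected components. Let $V_1^S$ be the set of stable vertices of level $1$, and let $r$ be the
number of stacky nodes lying on edges.

\begin{prop}\label{product}
There is a proper, quasi-finite, flat, local complete intersection morphism
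\[
\Phi:\cW_\Gamma\longrightarrow\prod_KM_K\times\prod_{v\in V_1^S}\Mbar_{g_v,n_v}
\]
of degree $5^{-r}\prod_ea_e^{-1}$, where $K$ runs over the clusters of $\Gamma$. The potential of
$\cW_\Gamma$ is the pullback of the sum of the potentials of the $M_K$.
\end{prop}

\begin{proof}
Cut the universal curve at its nodes of nonzero weight. The curve is the pushout of the pieces. So
$\cW_\Gamma$ is the fibre product of the stacks of fixed fields on the pieces over the stacks of
fixed fields at the nodes (compare \cite[\S5.2]{AGV}). We list these stacks.

\emph{Nodes.} Trivialize $\omega_C$ by the residue on one branch. The stack is the total space
$K_{\Pf}$ of $\cO(-5)$ at level $0$, a point at level $1$, and $[\CC^5/\mu_5]$ for a non-stacky node
of level $\infty$. For a stacky node it is a twisted component of the rigidified inertia stack of
$[\CC^5/\mu_5]$, which is a point. At a free end of level $0$ we allow $\rho$ a simple pole and then
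set its residue to zero. That is, we treat this end as a node and take the fibre product with the zero
section of $K_{\Pf}$.

\emph{Stable vertices.} The nonvanishing $\nu_i$ eliminate $N$, and at level $1$ also $L$. This
leaves $\Mbar_{g_v,n_v}$ at level $1$. At the other levels it leaves the vertex data of $M_K$, except
that $\rho$ may have a pole, and $\varphi$ need not vanish, at every non-stacky marking. A $1\infty$-edge
ending in a node has $\deg L=-a_e$, so the monodromy on the other branch is $e^{2\pi ia_e}$.

\emph{Edges.} On a moving component, a line bundle has invariant $H^1$ only if it has an invariant
rational section with poles at both ends. For the summands of $\cV$ the invariant rational sections
are $\nu_1$, $\nu_2$ and
\[
x^a,\quad x^{-5a}dx/x,\qquad\text{or}\qquad y^{-a}\ (\text{if }a\in\ZZ),\quad y^{5a}dy/y .
\]
Each is regular at the end of level $0$ or $\infty$. At the middle node of a broken bridge the
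invariant part of $\cV$ is spanned by $\nu_1$ and $\nu_2$. So $H^1(C_e,\cV)^T=0$, and the edge
stacks are smooth. The normal forms of Lemma \ref{normal} hold locally in families, with $c,b,s$
functions on the base and $x,y$ unique up to scaling. The three edge stacks are therefore
\[
[\{c\}/\Gm],\qquad[\{b\}/\Gm]=B\mu_{5a},\qquad[\{(c,b,s)\}/\Gm^2].
\]

The first is a $\mu_a$-gerbe over the zero section of $K_{\Pf}$. It removes the pole of $\rho$ on the
adjacent vertex and contributes degree $1/a$. The second, if $a\in\ZZ$, maps with degree $1/a$ to the
origin $B\mu_5\subset[\CC^5/\mu_5]$, and so imposes the condition at a leg of type $5$. If
$a\notin\ZZ$ it maps with degree $1/(5a)$ to a point.

On a bridge, $x^a$ and $y^{-a}$ are frames of $L$ at the two ends, and $x^a=s^ay^{-a}$. In these
frames the values of $\varphi$ at the ends are $c$ and $s^ac$, and the residues of $\rho$ are
$s^{5a}b$ and $-b$. So gluing a bridge imposes exactly \eqref{match}, with $u_e=s^a$. The map
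$[\{(c,b,s)\}/\Gm^2]\to[\{(c,b,u)\}/\Gm^2]$ raises $s$ and both factors of $\Gm^2$ to the $a$-th
power. It is proper and flat of degree $a/a^2=1/a$.

\emph{Unstable vertices.} In a cluster these are replaced by three-pointed rational curves. Let $|L|$
denote $L$ rounded down at the markings. For a non-stacky node, or a free end of level $0$, $|L|$ is
trivial on the new curve. So $\varphi$ is constant and $\rho$ is determined by its residues, which
sum to zero. The stack of fields is then $K_{\Pf}$, $[\CC^5/\mu_5]$ or the zero section $\Pf$, just
as above. For a stacky node, or a free end of level $\infty$, we have $|L|\cong\cO(-1)$ and the
stack is $B\mu_5$. Here we compose with the degree $5$ map from a point to $B\mu_5$.

This defines $\Phi$, and the degrees multiply to $5^{-r}\prod a_e^{-1}$. On the vertices of level $1$
and on the edges other than bridges, $\varphi$ or $\rho$ lies in a zero complex, so
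$\rho\,\fw(\varphi)$ is zero there. On a bridge it is a multiple of $dy/y$. Contracting the bridges
and inserting the rational curves changes neither $R\pi_*\omega$ nor the trace. This proves the claim
on potentials.
\end{proof}

The proof shows that $\cW_\Gamma$ is finite over a product of quotient stacks with quasi-projective
coarse spaces. It thus has the resolution property \cite{Kr}, and so does $[\cW_\Gamma/\Aut\Gamma]$.
This supplies the global resolution of the virtual normal bundle that is assumed in the
localization theorem \cite[\S3]{CKL}.

\section{Virtual localization: the fixed part}

\subsection{Cosection localized cycles}
Let $X$ be a quasi-smooth DM stack with obstruction bundle stack $E$ and cosection $\sigma$. Recall
from \cite{KL} that the intrinsic normal cone is supported in $\ker\sigma\subset E$, and that
$[X]\virt$ is its image under a map $0^!_\sigma$. The group $A_*(\ker\sigma)$ is generated by the
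images of two kinds of classes, attached to proper maps $V\to X$ with $V$ integral. If
$\sigma|_V=0$, the class is $[E|_V]$ and $0^!_\sigma$ sends it to $[V]$. If $\sigma|_V$ has image
$\cO(-D)$ for a Cartier divisor $D$, the class is $[\ker(E|_V\to\cO(-D))]$ and $0^!_\sigma$ sends it
to $-[D]$.

\begin{lemm}\label{rules}
Let all stacks below be quasi-smooth and DM.
\begin{enumerate}
\item If $f:X\to Y$ is quasi-smooth and the cosection of $X$ is pulled back from $Y$, then
$[X]\virt=f^![Y]\virt$. For flat $f$ this is $f^*[Y]\virt$.
\item Let $X\to S$ be quasi-smooth, with $S$ an underived local complete intersection. Let
$S_i\to S$ be proper maps from smooth stacks, birational onto the components of $S$, and let $m_i$ be
the multiplicities of these components. Then $[X]\virt$ is the pushforward of
$\sum m_i[X\times_SS_i]\virt$, in the Chow group of the locus where $\sigma$ vanishes on the relative
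obstruction space of $X/S$.
\item For the sum of the cosections, $[X\times Y]\virt=[X]\virt\times[Y]\virt$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is the pullback theorem of \cite[\S2.1]{CKL}. The pullback theorem of \cite[\S2.2]{CKL} says
that, on the locus in (2), $[X]\virt$ is the image of $[S]$ under the linear map
$[V]\mapsto0^!_\sigma[\mathfrak C_{X\times_SV/V}]$. Normal cones push forward under proper birational
maps \cite[\S4.2]{Fu}, and $0^!_\sigma$ commutes with proper pushforward. This gives (2).

For (3), the cone of a product is the product of the cones. So it suffices to show that $0^!_\sigma$
is multiplicative on generators. This is immediate unless both are of the second kind, with divisors
$D_1$ and $D_2$. In that case blow up $D_1\times D_2$, with exceptional divisor $D$. The product of the
two kernels lies in the kernel of the sum, with quotient $\cO(D-D_1-D_2)$. Its image is thus
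$-c_1(\cO(D-D_1-D_2))\cap[D]$, which pushes forward to $[D_1\times D_2]$.
\end{proof}

The line $\Ao$ with obstruction bundle $\cO$ and cosection $5z^4$ has cycle $-4[0]$. By (3),
\begin{equation}\label{milnor}
\CC^5\text{ with obstruction bundle }\cO^{\oplus5}\text{ and cosection }d\fw\text{ has cycle }-4^5[0].
\end{equation}

\subsection{Reduced clusters}
Let $Z_K\subset M_K$ be the locus where $\varphi=0$ at level $\infty$, $\rho=0$ at level $0$, and all
$u_e=0$. It is a product of moduli of stable maps to $\Pf$ and of spin curves, so it is proper.

The cosection is surjective outside $Z_K$. Indeed, restrict it to the $H^1$ of the fields on one curve
$C_v$ that vanish at the ends of the bridges. By \eqref{cosection} and Serre duality, it vanishes there
only if $\rho\varphi_i^4=0$ on $C_v$ for all $i$. At level $\infty$ this gives $\varphi=0$, and then
$u_e=0$ by \eqref{match}. At level $0$ it gives $\rho=0$. From now on we regard $[M_K]\virt$ as a class
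in $A_*Z_K$.

\begin{lemm}\label{forget}
Let $K'$ be obtained from $K$ by deleting a leg $z$ of type $1$ from a vertex $v$ that remains stable.
Then $M_K$ is the universal curve $\theta:C'_v\to M_{K'}$, and $[M_K]\virt=\theta^*[M_{K'}]\virt$.
\end{lemm}

\begin{proof}
For the underlying stable map or spin curve this is the usual forgetful map. At level $\infty$ one first
rounds $L$ down at $z$; as $z$ has type $1$, the result is a spin structure for the remaining markings
\cite{JKV,CLL}. One then contracts the unstable component, if there is one, by $\epsilon:C_v\to C'_v$.
The bundle $L$, rounded down at $z$, is $\epsilon^*L'$. Moreover $R\epsilon_*\cO=\cO$ and
$R\epsilon_*\omega_{C_v}=\omega_{C'_v}$, compatibly with the trace and with values and residues at the
other markings. So the complexes containing $\varphi$ and $\rho$, the equations \eqref{match} and the
potential are all pulled back by $\theta$. Apply Lemma \ref{rules}(1).
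\end{proof}

We call $K$ \emph{reduced} if no such leg exists. We describe a vertex by the types of its flags,
writing $*$ for the end of a bridge. A vertex $(1,1,*)$ of level $0$ with $g_v=d_v=0$ is a
\emph{string end}. A \emph{necklace} is a cluster all of whose vertices are $(1,*,*)$ with $g_v=d_v=0$.
It is a cycle in which the two levels alternate.

On a trivalent vertex of level $0$ with $g_v=d_v=0$, the map is a point $[c]\in\Pf$. By the residue
sequence on $\mathbb P^1$, the field $\rho$ together with the residue conditions in \eqref{match} amounts
to the single equation
\begin{equation}\label{sum}
\sum_{e\ni v}u_e^5\res_{q_e}\rho=0 .
\end{equation}

\begin{lemm}\label{string}
Let $K'$ be obtained from $K$ by replacing a string end and its bridge $e$ with a leg of type $5$. Then
$[M_K]\virt=5[\Pf]\times[M_{K'}]\virt$ on $Z_K=\Pf\times Z_{K'}$.
\end{lemm}

\begin{proof}
By \eqref{sum}, the data $([c],L|_{q_e},u_e)$ define a map from $M_K$ to the divisor $S=(u^5=0)$ in a
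line bundle over $\Pf\times B\mu_5$. This map is quasi-smooth: it is a base change of the evaluation at
$q_e$, from the remaining data to $[\CC^5/\mu_5]$. The obstruction spaces used above on the other
vertices are relative to $S$, and $\rho=0$ on the string end. So the relative cosection is surjective
outside $Z_K$. Now $[S]=5[S_{\mathrm{red}}]$. Over $S_{\mathrm{red}}$ the equation \eqref{match} becomes
$\varphi(q_e)=0$, so $M_K\times_SS_{\mathrm{red}}=\Pf\times M_{K'}$, with the potential of $M_{K'}$.
Apply Lemma \ref{rules}(2).
\end{proof}

\begin{prop}\label{list}
A reduced cluster $K$ with $[M_K]\virt\ne0$ is one of the following:
\begin{enumerate}
\item[(a)] a single vertex of level $0$;
\item[(b)] a single vertex of level $\infty$ all of whose legs have type $2$;
\item[(c)] a single vertex of level $\infty$ that is $(1,1,4)$ or $(1,2,3)$ of genus $0$, or $(1)$ of genus $1$;
\item[(d)] a necklace.
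\end{enumerate}
\end{prop}

\begin{proof}
Consider a vertex with $l$ legs and $j$ bridges. By Riemann--Roch on $C_v$, the virtual dimension of
its data at level $0$ and at level $\infty$ is, respectively,
\begin{gather*}
(4g_v-4+l+j)+5(d_v+1-g_v)+(-5d_v+g_v-1+j)=l+2j,\\
(3g_v-3+l+j)+\Bigl(2g_v-2+l+j-\sum m\Bigr)+5(1-g_v)=\sum_{\text{legs}}(2-m)+2j .
\end{gather*}
Each bridge adds one variable and six equations. So if we give a leg of type $m$ the \emph{score} $2-m$,
and each end of a bridge the score $-\frac12$, the virtual dimension of $M_K$ is the total score.

A vertex with no leg of type $1$ has score at most $0$, with equality only in cases (a) and (b). As $K$
is reduced, any other vertex has $d_v=0$ and $(g_v,n_v)=(1,1)$ or $(0,3)$. The first possibility falls
under (a) or (c). For the second, the types at level $\infty$ sum to $1$ modulo $5$, which leaves:
\[
\begin{array}{c|ccc|ccccc}
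&\multicolumn{3}{c|}{\text{level }0}&\multicolumn{5}{c}{\text{level }\infty}\\
&(1,1,1)&(1,1,*)&(1,*,*)&(1,1,4)&(1,2,3)&(1,*,*)&(1,5,*)&(1,5,5)\\ \hline
\text{score}&3&3/2&0&0&0&0&-5/2&-5
\end{array}
\]

Suppose that $K$ has no string end and is not in (a), (b) or (c). Then each vertex is $(1,*,*)$, of score
$0$, or has negative score. So $K$ is a necklace, or $M_K$ has negative virtual dimension and its cycle is
zero. If $K$ has string ends, remove them all by Lemma \ref{string}. The result is a reduced cluster with no
string end and with a leg of type $5$. It is not on the list, so its cycle is zero, and hence so is
$[M_K]\virt$.
\end{proof}

\subsection{Necklaces}

\begin{prop}\label{necklace}
For every necklace $K$, the class $[M_K]\virt$ is a zero-cycle of degree $-204$.
\end{prop}

\begin{proof}
Let $K$ have $2n$ vertices, and orient it. On a vertex of level $\infty$ the bundle $|L|$ is trivial and
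$\varphi$ is constant. There are five frames of $|L|$ in which the outgoing and incoming residues of
$\rho$ are $1$ and $-1$. Choosing one on each such vertex gives a $\mu_5^n$-torsor $X\to M_K$. By
\eqref{sum}, a vertex of level $0$ with its two bridges is then a point of
\[
S=(u^5=u'^5)\subset\operatorname{Tot}\bigl(\cO_{\Pf}(-1)^{\oplus2}\bigr).
\]
Put $z=uc$ and $z'=u'c$ in $\CC^5$. Then $X\subset S^n$ is cut out by the equations $z'_i=z_{i+1}$ for
$i\in\ZZ/n$. Up to an overall sign, the cosection relative to $S^n$ is $(d\fw(z_{i+1}))_i$. It vanishes
only on $(\Pf)^n$.

The hypersurface $S$ is reduced. Its five components are $u'=\zeta u$ for $\zeta\in\mu_5$, and $z$
identifies each with the blowup of $\CC^5$ at the origin. We apply Lemma \ref{rules}(2) twice, first to
pass to the components of $S^n$ and then to blow them down. This gives
\[
\deg[X]\virt=\sum_{\zeta\in\mu_5^n}\deg[X_\zeta]\virt,\qquad
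X_\zeta=(\zeta_iz_i=z_{i+1}\text{ for all }i)\subset(\CC^5)^n .
\]
The same formula defines a cosection on $X_\zeta$ because $\fw$ is $\mu_5$-invariant. If
$\prod\zeta_i\ne1$, the linear equations are independent and $X_\zeta$ is a reduced point, of degree $1$.
If $\prod\zeta_i=1$, then $X_\zeta$ is the space \eqref{milnor}. Therefore
$\deg[M_K]\virt=5^{-n}\cdot5^{n-1}(4-4^5)=-204$.
\end{proof}

\begin{rema}\label{correction}
The vanishing theorem \cite[Theorem 1.2]{CL2} is stated for all irregular graphs except pure loops, which
have no stable vertex. Proposition \ref{necklace} shows that more graphs have to be excepted. For example,
join two vertices with $g_v=d_v=0$ by two bridges, and attach to the lower one a $01$-edge with a free end,
all with $a_e=1$. This graph is irregular and is not a pure loop, yet $\deg[\cW_\Gamma]\virt=-204$. We
therefore keep all graphs with a cluster that reduces to a necklace. By \eqref{degree}, they occur for
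$d_\infty=0$ only when $g\ge7$.
\end{rema}

\section{Virtual localization: the moving part}\label{moving}

Each integral in \eqref{rel} is a multiple of $t^{-\delta}$, so we set $t=1$. The virtual normal bundle is
the moving part of
\[
\operatorname{Def}(C)-\Aut(C)-2R\Gamma(C,\cO)+R\Gamma(C,\cV),
\]
and $R\Gamma(C,\cO)$ has no moving part. We need it only on the support of the virtual cycle, where
all $u_e=0$, that is, where every bridge is broken.

\subsection{Deforming the curve}
For a $01$-edge, let $h_e$ be the hyperplane class evaluated at its lower end, and put $\tau_e=(1+h_e)/a_e$.
The frame $x^a$ of $L$ at that end has class $h_e$, so $x$ spans a line of class $\tau_e$. For a
$1\infty$-edge put $\tau_e=1/a_e$. In both cases the coarse tangent line of the edge at a flag $f$ has class
$w_f=\tau_e$ at the lower end and $w_f=-\tau_e$ at the upper end. For the two flags of a bridge we use the
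corresponding halves. Let $\psi_f$ be the coarse cotangent class on a stable vertex.

The moving deformations of $C$ smooth the nodes of nonzero weight. The moving infinitesimal automorphisms
are the tangent lines at the free ends. At a stacky node the smoothing line is a fifth root of the coarse
one. So the curve contributes $5^r\prod_vB_v$ to the inverse Euler class, where
\[
B_v=\prod_{f\text{ at }v}\frac1{w_f-\psi_f},\qquad B_v=\frac1{w_f+w_{f'}},\qquad B_v=w_f
\]
for a stable vertex, a node and a free end respectively.

\subsection{Deforming the fields}
For the moment, count the middle node of a bridge as a vertex and its halves as edges. The bundle $\cV$
contains the direct sum over all edges of the sheaves
\[
\cV_e=\bigl(L^{\oplus5}\oplus(L\otimes N\otimes\bt)\oplus N\bigr)|_{C_e}(-\text{ends})\ \oplus\
L^{-5}|_{C_e}\otimes\omega_{C_e}.
\]
The quotient is $\bigoplus_v\cV|_{C_v}$, with the summand $L^{-5}\otimes\omega_C$ omitted at free ends. So
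the fields contribute a factor $A_e$ for each edge and a factor $A_v$ for each vertex.

The cohomology of $\cV_e$ is spanned by monomials: $H^0$ by those regular at both ends, and $H^1$ by those
regular at neither. Write $a=a_e$ and $\tau=\tau_e$. The monomials of nonzero weight, with $j\in\ZZ$, are:
\[
\begin{array}{c|c|c|c|c|c}
\text{edge}&\text{summand}&\text{group}&\text{monomial}&\text{range}&\text{class}\\ \hline
01&L&H^0&x^j&0<j<a&j\tau-1\\
01&L\otimes N\otimes\bt&H^0&x^j\nu_1&0<j<a&j\tau\\
01&L^{-5}\otimes\omega&H^1&x^{-j}dx/x&0\le j<5a&5-j\tau\\ \hline
1\infty&L&H^1&y^{-j}&0\le j<a&j\tau-1\\
1\infty&N&H^0&y^j\nu_2&0<j<a&-j\tau\\
1\infty&L^{-5}\otimes\omega&H^0&y^jdy/y&0<j<5a&5-j\tau
\end{array}
\]
If the end of level $\infty$ is free, the fourth row has one more monomial, with $j=a+\frac15$. It cancels
the fibre of $L$ at that end, and we omit both. For $01$-edges and $1\infty$-edges respectively, we get
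\begin{equation}\label{Ae}
A_e=\frac{\prod_{0\le j<5a}(5-j\tau)}{\prod_{0<j<a}(j\tau-1)^5(j\tau)},\qquad
A_e=\frac{\prod_{0\le j<a}(j\tau-1)^5}{\prod_{0<j<5a}(5-j\tau)\prod_{0<j<a}(-j\tau)}.
\end{equation}

On a stable vertex the moving part of $\cV$ is $L\otimes\bt$ at level $0$, it is
$(\bt^{-1})^{\oplus5}\oplus(\omega^{\log}\otimes\bt^5)$ at level $1$, and it is $L^{-1}\otimes\bt^{-1}$ at
level $\infty$. With $\EE$ the Hodge bundle, the three factors $A_v$ are
\begin{equation}\label{Av}
\frac1{e_T(R\pi_*L\otimes\bt)},\qquad
-\,5^{1-n_v}\,\frac{e_T(\EE^\vee\otimes\bt^{-1})^5}{e_T(\EE\otimes\bt^5)},\qquad
\frac1{e_T(R\pi_*L^{-1}\otimes\bt^{-1})}.
\end{equation}
On an unstable vertex we read $A_v$ from the weights of the fibre. It is $1/(1+h_e)$ at level $0$ and
$-5^{1-n_v}$ at level $1$. At level $\infty$ it is $1$ for a stacky node, $-1$ for a non-stacky node, and
$-5a_e/(5a_e+1)$ for a free end.

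We now count a bridge as one edge again. Its factor $A_e$ is $-\frac15$ times the product of the two
expressions \eqref{Ae}.

\begin{theo}\label{formula}
The contribution of $\Gamma$ to \eqref{rel} is
\[
\Contr(\Gamma)=\frac1{|\Aut\Gamma|}
\int_{\prod_K[M_K]\virt\times\prod_{v\in V_1^S}[\Mbar_{g_v,n_v}]}\ \prod_e\frac{A_e}{a_e}\ \prod_vA_vB_v .
\]
\end{theo}

\begin{proof}
By Proposition \ref{product} and Lemma \ref{rules}(1),(3), the cycle $[\cW_\Gamma]\virt$ is the pullback by
$\Phi$ of the displayed product. Apply the projection formula. The factor $5^{-r}$ in the degree of $\Phi$
cancels the factor $5^r$ from the stacky nodes.
\end{proof}

\section{The relations between GW and FJRW invariants}

\subsection{Integrals over clusters}
Expanding the integrand writes $\Contr(\Gamma)$ as a finite rational combination of products of Hodge
integrals and \emph{cluster integrals}, one for each cluster $K$. A cluster integral is the integral over
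$[M_K]\virt$ of $\prod_{v\in K}A_v$ times a monomial in the classes $\psi_f$ and $h_e$. Let $k_v$ be the
number of legs of type $2$ at a vertex $v$.

\begin{prop}\label{integrals}
A cluster integral is a computable multiple of
\begin{enumerate}
\item $N_{g_v,d_v}$, if $K$ is a single vertex of level $0$ with $d_v>0$;
\item $\Theta_{g_v,k_v}$, if $K$ is a single vertex of level $\infty$ with legs of types $1$ and $2$ only,
and $2g_v-2+k_v>0$;
\item $1$, in all other cases.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $K$ is a single vertex of level $0$ with $n$ legs. Then $M_K$ is the moduli of stable maps
with $p$-fields. The theorem of Chang and Li \cite{CL1}, in the form proved in \cite{CJW}, states that
\begin{equation}\label{pfield}
[M_K]\virt=(-1)^{5d_v+1-g_v}[\Mbar_{g_v,n}(Q,d_v)]\virt .
\end{equation}
If $d_v>0$, this cycle and $R\pi_*L$ are pulled back from $\Mbar_{g_v,0}(Q,d_v)$, which has virtual dimension
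zero. So $A_v$ may be replaced by its constant term $1$. The cycle has dimension $n$, so in a nonzero integral
with $n>0$ some marking carries $1$, $\psi$ or $h$. The string, dilaton or divisor equation removes it, and by
induction we reach $N_{g_v,d_v}$. If $d_v=0$, the cycle is $\pm e(\EE^\vee\boxtimes T_Q)$ on
$\Mbar_{g_v,n}\times Q$, and $R\pi_*L=(\cO-\EE^\vee)\boxtimes\cO(1)$. We obtain Hodge integrals.

For any other $K$, let $K_0$ be the reduced cluster obtained by repeated use of Lemma \ref{forget}. By
Proposition \ref{list} we may assume that $K_0$ is in case (b), (c) or (d). Consider one step, which forgets a
leg $z$ at level $\infty$. Rounded down at $z$, the bundles $L$ and $L^{-1}$ are $\epsilon^*L'$ and
$(\epsilon^*L')^{-1}(-z)$. The fifth power of $\epsilon^*L'|_z$ is the coarse cotangent line at $z$. Hence
$R\pi_*L^{-1}$ is $\theta^*R\pi_*L'^{-1}$ minus a line of class $-\psi_z/5$, and
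\begin{equation}\label{linear}
A_v=\Bigl(-1-\frac{\psi_z}5\Bigr)\,\theta^*A'_v ,
\end{equation}
where $A'_v$ is the factor \eqref{Av} on $M_{K'}$. On a vertex of level $0$ the map is constant, so
$h_e$ and $A_v=1/(1+h_e)$ are pulled back by $\theta$.

So the integrand is a class from $Z_{K_0}$ times an explicit polynomial in $\psi$-classes pulled back from
moduli of stable curves. At each step the coarse curve of $\theta$ is pulled back from the universal curve
over some $\Mbar_{g',n'}$. We may therefore push this polynomial forward on the moduli of curves, where the
usual rules \cite{Fa} give an explicit polynomial in $\psi$ and $\kappa$ classes. It remains to integrate over
$[M_{K_0}]\virt$.

If this cycle has dimension zero, only its degree and the constant term of the integrand matter. The constant
term of the last factor in \eqref{Av} is $(-1)^{\chi(L^{-1})}$. The degree is $\Theta_{g_v,k_v}$ in case (b)
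and $-204$ in case (d). For $(1,1,4)$ and $(1,2,3)$ it is $\frac15$, since $|L|\cong\cO(-1)$ and
$M_{K_0}=B\mu_5$.

The last case is genus one with a single leg $z$ of type $1$. Here $|L|^5\cong\omega$, and $Z_{K_0}$ is the
disjoint union of the locus $M'$ where $|L|$ is trivial and its complement $M''$. Their degrees over
$\Mbar_{1,1}$ are $\frac15$ and $\frac{24}5$. On $M''$ we have $R\pi_*|L|^{\pm1}=0$. Over $M'$ the fibres of
$M_{K_0}$ are the space \eqref{milnor}, and $c_1(R\pi_*|L|^{-1})=c_1(\EE)=\psi$. Since $|L^{-1}|=|L|^{-1}(-z)$,
\[
[M_{K_0}]\virt=-4^5[M']+[M''],\qquad A_v|_{M'}=-1-\tfrac65\psi,\qquad A_v|_{M''}=-1-\tfrac15\psi .
\]
The integral is now determined by $\int_{\Mbar_{1,1}}\psi=\int_{\Mbar_{1,1}}\kappa_1=\frac1{24}$.
\end{proof}

\subsection{The graph sum}
Let $g\ge1$ and $\delta>0$. By \eqref{degree},
\begin{equation}\label{bound}
\sum_{v\in V_\infty}(\beta_v+2)=5d_\infty+2\sum_{v\in V_\infty}g_v\le5d_\infty+2g .
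\end{equation}
Together with Lemma \ref{graphs}(1), this bounds $|V_0|$, $|V_\infty|$, all the decorations, and the number of
edges with $a_e>\frac15$. The formula for $g$ also gives
\[
\sum_{v\in V_1}(n_v+g_v-1)\le g-1+|V_0|+|V_\infty|.
\]
The terms on the left are nonnegative. By Lemma \ref{graphs}(3), a vertex on an edge with $a_e=\frac15$
contributes at least $n_v/2$. So these edges are bounded in number too, and the graphs can be listed.

By Theorem \ref{formula} and Proposition \ref{integrals}, the left side of \eqref{rel} is thus a computable
polynomial in the $N_{g_v,d_v}$ and $\Theta_{g_v,k_v}$ of the vertices of these graphs. All have $g_v\le g$. A
leg of type $2$ has $5a_e-1\ge1$, so $k_v\le\beta_v$. Then \eqref{bound} gives
\begin{equation}\label{kbound}
k_v\le5d_\infty+2g-2,\qquad\text{and}\qquad
k_v\le5d_\infty+2g-4\ \text{ unless }V_\infty=\{v\}\text{ and }g_v=g .
\end{equation}

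\subsection{The algorithm for GW invariants}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\bd=(d,0)$, so that $\delta=d+1-g>0$. By \eqref{kbound}, only the FJRW invariants in the statement occur.
By Lemma \ref{graphs}(1), every $v\in V_0$ has $d_v\le d$, and equality forces $v$ to have no edges. Then
$\Gamma$ is the single vertex of genus $g$ and degree $d$. By \eqref{pfield} it contributes
$(-1)^{d+1-g}N_{g,d}$.
\end{proof}

\begin{exam}
We check the constants for $g=d=1$ (compare \cite{CLLL3}). There are four graphs. The single vertex
contributes $-N_{1,1}$. A $01$-edge contributes $\frac{9625}6$ when the genus is at level $0$, and
$-\frac{4087}{12}$ when it is at level $1$. A $01$-edge followed by a $1\infty$-edge with $a_e=\frac15$, with
the genus at level $\infty$, contributes $-1024$. The relation gives the known value $N_{1,1}=\frac{2875}{12}$.
\end{exam}

\subsection{The algorithm for FJRW invariants}

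\begin{proof}[Proof of Theorem \ref{main2}]
Take $\bd=(0,d)$. The hypothesis $k\ge7g-2$ says that $d\ge g$, so $\delta>0$. By \eqref{degree} the set
$V_\infty$ is nonempty. As $d_0=0$, no edge meets level $0$, so $V_0$ is empty and no GW invariant occurs. By
\eqref{kbound}, the only FJRW invariants that occur are $\Theta_{g,k}$ and those in the statement.

Suppose that $(g_v,k_v)=(g,k)$. Then $V_\infty=\{v\}$ and $\beta_v=k$ by \eqref{bound}. The graph is a tree
whose other vertices have genus $0$ and level $1$, so they are free ends. By Lemma \ref{graphs}(3), every edge
contributes at least $1$ to $\beta_v$. So there are exactly $k$ edges, all with $a_e=\frac25$, and
$|\Aut\Gamma|=k!$.

The cycle of $v$ has dimension zero, so we need only constant terms. Each edge has $\tau_e=\frac52$ and
$A_e/a_e=-1$. Its free end contributes $-\frac52$ and its flag at $v$ contributes $-\frac25$. The product of
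these three numbers is $-1$. On $C_v$ we have $\chi(L^{-1})=1-g-\frac15(2g-2+4k)=3-3g-4d$. Since
$k\equiv d\pmod2$,
\[
\Contr(\Gamma)=\frac{(-1)^k(-1)^{3-3g-4d}}{k!}\,\Theta_{g,k}=(-1)^{d+1-g}\,\frac{\Theta_{g,k}}{k!}.\qedhere
\]
\end{proof}

\end{document}
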